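# A short construction of the Siegel modular forms attached to invariants of cubics

Claude

*Autonomous unpublished manuscript*

This note contains a short proof of the theorem of McCrory, Shifrin and Varley [MSV] that turns invariants of cubic forms into Siegel modular forms vanishing on Jacobians. The modular forms are polynomials in the first and third derivatives of one odd theta function, and their vanishing can be checked one curve at a time. In genus four we recover Schottky's form.

Let $\xi$ be an odd characteristic in genus $g\ge4$, and expand its theta function at the origin:
$$\vartheta[\xi](z,\Omega)=\ell(z)+m(z)+\cdots,$$
with $\ell$ linear and $m$ cubic. If $\ell\neq0$, the restriction of $m$ to $\ker\ell$ is a cubic form in $g-1$ variables, and the invariants of such forms can be evaluated on it. The main theorem [MSV, 4.1.1] says that, suitably normalized, these values are modular forms. The discriminant gives a nonzero form, and an invariant vanishing on the Fermat cubic gives a form vanishing on all period matrices of Riemann surfaces. For $g=4$, Aronhold's invariant gives a nonzero multiple of Schottky's form.

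The proof in [MSV], the only one we know of, has two global steps. First, the forms are constructed where $\ell\ne0$ and then extended. For this the locus $\ell=0$ is shown to have codimension at least two in moduli, using the Picard number of the moduli space [Bo] and a theorem of Teixidor [T]. Second, the cubic is computed for a generic curve, and the irreducibility of $\mathcal M_g$ and the monodromy on theta characteristics are used to reach all curves and all $\xi$.

Neither step is needed. The normalized value of an invariant is a *polynomial* in $(\ell,m)$, so there is nothing to extend. A computation with power sums then treats every curve directly. Apart from elementary algebra and basic facts about curves, the main theorem rests only on the theta transformation law and Riemann's theorem. In genus four, the nonvanishing that [MSV] takes from earlier papers follows from one limit of the theta series, and the divisor is found without the Picard number.

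Several ideas are borrowed. Polynomiality is the classical transfer principle of Clebsch (cf. [Do, Ch. 3], [E-J]), applied here to the evaluation formula of [MSV, 4.1.4]. For a reduced divisor, our computation of the cubic is that of [MSV, 2.3.4], and the hyperelliptic example also appears there. The passage to a limit is the usual device of Hilbert and Mumford. In genus four, the adjunction calculation is Mumford's, as reported in [MSV, 4.2.2]. The use of the lattice $D_4$ is suggested by the known behavior of Schottky's form at the boundary (cf. [H-H], [P-Y]).

In §1 we recall the transformation law. In §2 we compute the cubic of a Jacobian, and in §3 we prove the transfer principle. In §4 we deduce the main theorem and treat genus four. In §5 we note some by-products.

## 1. Theta functions

### 1.1 The transformation law

Put $n=g-1$, and let $\mathcal H_g$ be the Siegel upper half space. For a characteristic $\xi=(a,b)\in\{0,1\}^{2g}$, let
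$$\vartheta[\xi](z,\Omega)=\sum_{\nu\in\mathbb Z^g}\exp\Big(\pi i\,{}^t(\nu+\tfrac a2)\Omega(\nu+\tfrac a2)+2\pi i\,{}^t(\nu+\tfrac a2)(z+\tfrac b2)\Big).$$
Its parity in $z$ is that of ${}^ta\,b$, which is called the parity of $\xi$.

We use the following classical facts [I1], [I2, Ch. V]. The group $\mathrm{Sp}(2g,\mathbb Z)$ permutes the characteristics, transitively on the odd ones. If $\gamma$ has $g\times g$ blocks $\gamma_{ij}$ and $M={}^t(\gamma_{21}\Omega+\gamma_{22})$, then
$$\vartheta[\gamma\xi](z,\gamma\Omega)=\rho\,e^{q(z)}\,\vartheta[\xi](Mz,\Omega),\tag{1.1.1}$$
where $q$ is a quadratic form and $\rho\neq0$ is independent of $z$.

Igusa's subgroup $\Gamma(4,8)$ consists of the $\gamma\equiv1\pmod4$ for which the diagonals of $\gamma_{11}{}^t\gamma_{12}$ and $\gamma_{21}{}^t\gamma_{22}$ are divisible by $8$. For such $\gamma$ we have $\gamma\xi=\xi$, and $\rho$ is a square root of $\det M$ independent of $\xi$. A *modular form of weight* $k\in\frac12\mathbb Z$ is a holomorphic function $f$ on $\mathcal H_g$ with $f(\gamma\Omega)=\rho^{2k}f(\Omega)$ for all $\gamma\in\Gamma(4,8)$. These forms make up a graded ring $\mathcal S=\bigoplus\mathcal S_k$.

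### 1.2 The linear and cubic terms

For odd $\xi$, the coefficients of $\ell$ and $m$ are holomorphic in $\Omega$. Let $\ell',m'$ be the corresponding terms for $(\gamma\xi,\gamma\Omega)$. Comparing degrees one and three in (1.1.1) gives
$$\ell'=\rho\,\ell\circ M,\qquad m'=\rho\,m\circ M+q\,\ell'.\tag{1.2.1}$$

## 2. The cubic form of a Jacobian

### 2.1 Riemann's theorem

Let $C$ be a compact Riemann surface of genus $g$ with a symplectic homology basis. Let $\omega$ be its vector of normalized differentials and $\Omega$ its period matrix. Riemann's theorem (cf. [M, Ch. II, §3], [ACGH, Ch. VI]) gives a bijection $\xi\mapsto L_\xi$ from characteristics to square roots of the canonical bundle $K$, with these properties:

(a) The order of $\vartheta[\xi](z,\Omega)$ at $z=0$ is $h^0(L_\xi)$.

(b) If $D\in|L_\xi|$, then $\vartheta[\xi]\big(\int_D^E\omega,\Omega\big)=0$ for every effective divisor $E$ of degree $n$.

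Thus for odd $\xi$, we have $\ell\ne0$ exactly when $|L_\xi|$ consists of a single divisor.

**2.1.1 Example.** Let $C$ be the curve $y^2=\prod_{j=1}^{2g+2}(x-e_j)$, with distinct $e_j$, and let $D$ be the sum of the points over $e_1,\dots,e_n$. The holomorphic differentials are $P(x)\,dx/y$ with $\deg P\le n$. Those vanishing on $D$ are the multiples of $(x-e_1)\cdots(x-e_n)\,dx/y$, whose divisor is $2D$. So $\mathcal O(D)=L_\eta$ for some $\eta$, and $h^0(D)=h^0(K-D)=1$. By (a), $\eta$ is odd and $\ell\neq0$. The divisor $D$ is reduced.

### 2.2 The cubic

**2.2.1 Proposition.** *Suppose that $\xi$ is odd and $\ell\ne0$, and let $D=\sum r_p\,p$ be the divisor in $|L_\xi|$. There is a $g\times n$ matrix $B$, whose columns are a basis of $\ker\ell$, such that the closure of the $\mathrm{SL}_n$-orbit of $m\circ B$ contains a diagonal cubic*
$$\sum_{p:\ r_p=1}c_p\,x_{p,1}^3,\qquad c_p\neq0.$$
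*Here the $n$ variables are labeled $x_{p,k}$, with $1\le k\le r_p$.*

*Proof.* At each point $p$ of $D$, choose a local coordinate $t$ and write
$$\int_p^t\omega=\sum_{k\ge1}v_{p,k}\,t^k,\qquad v_{p,k}\in\mathbb C^g.$$
Let $B$ have columns $v_{p,k}$, $k\le r_p$. Linear forms $\psi$ on $\mathbb C^g$ correspond bijectively to holomorphic differentials $\psi(\omega)$, and near $p$ we have $\psi(\omega)=\sum k\,\psi(v_{p,k})\,t^{k-1}dt$. So $\psi\circ B=0$ if and only if $\psi(\omega)$ vanishes on $D$. Since $K-D\sim D$ and $h^0(D)=1$, such differentials form a line, and the nonzero ones have divisor $2D$. Hence $B$ has rank $n$, and every $\psi\neq0$ with $\psi\circ B=0$ satisfies
$$\psi(v_{p,k})=0\quad(k\le2r_p),\qquad\psi(v_{p,2r_p+1})\ne0.\tag{2.2.2}$$

Now move $D$ to a divisor $E$, replacing each $r_p\,p$ by $r_p$ nearby points. Let $s_{p,k}$ be the sum of the $k$-th powers of their coordinates, so that
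$$z:=\int_D^E\omega=\sum_{p}\sum_{k\ge1}v_{p,k}\,s_{p,k}.$$
The power sums $x_{p,k}:=s_{p,k}$ with $k\le r_p$ are algebraically independent. By Newton's identities, every $s_{p,k}$ is a polynomial in $x_{p,1},\dots,x_{p,r_p}$, homogeneous of weight $k$ when $x_{p,j}$ has weight $j$. For $k>r_p$ this polynomial has no linear term. Thus $z$ is a formal power series in $x$ with linear part $Bx$, and (b) becomes the formal identity
$$\ell(z)+m(Bx)+(\text{terms of degree}\ge4\text{ in }x)=0.$$
Its linear part says that $\ell\circ B=0$, so (2.2.2) applies to $\ell$. Its cubic part then says that
$$m(Bx)=\text{the cubic part of }-\sum_p\sum_{k>2r_p}\ell(v_{p,k})\,s_{p,k}.$$
Every monomial of $m(Bx)$ therefore has the form $x_{p,i}x_{p,j}x_{p,k}$, for a single point $p$, with $i+j+k\ge2r_p+1$. A point with $r_p=1$ contributes just $c_px_{p,1}^3$, where $c_p=-\ell(v_{p,3})\ne0$.

Finally, multiply each $x_{p,k}$ by $\tau^{2k-r_p-1}$, with $\tau\in\mathbb C^*$. This substitution has determinant one and fixes the variables with $r_p=1$. It multiplies a monomial as above by $\tau$ to the power
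$$2(i+j+k)-3(r_p+1)\ge r_p-1.$$
As $\tau\to0$, only the terms with $r_p=1$ remain. Q.E.D.

## 3. Invariants and contravariants

### 3.1 Invariants of cubics

Let $R=\bigoplus R_d$ be the ring of $\mathrm{SL}_n$-invariant polynomials in the coefficients of a cubic form $F$ in $n$ variables. Let $0\neq\varphi\in R_d$. Applying a scalar matrix in $\mathrm{SL}_n$ shows that $w=3d/n$ is an integer. Writing $A\in\mathrm{GL}_n$ as a scalar times an element of $\mathrm{SL}_n$ then gives
$$\varphi(F\circ A)=(\det A)^w\varphi(F).\tag{3.1.1}$$

The *discriminant* $\delta\in R$ is nonzero exactly on the nonsingular cubics, in particular on $\sum c_jx_j^3$ when all $c_j\ne0$. Let $I\subset R$ be the ideal generated by the homogeneous invariants that vanish on the Fermat cubic $x_1^3+\dots+x_n^3$. These have positive degree. By (3.1.1) and continuity, they vanish on every diagonal cubic $\sum c_jx_j^3$, even when some $c_j$ are zero.

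### 3.2 Clebsch's transfer

In this subsection $\ell$ and $m$ are arbitrary linear and cubic forms on $\mathbb C^g$. For a $g\times n$ matrix $B$ of rank $n$, put $\ell_B(z)=\det(z\,|\,B)$. The columns of $B$ are a basis of $\ker\ell_B$, and $\ell_{BA}=(\det A)\,\ell_B$ for $A\in\mathrm{GL}_n$.

**3.2.1 Lemma.** *For each $\varphi\in R$ there is a unique polynomial $\hat\varphi$ in the coefficients of $\ell$ and $m$ such that*
$$\hat\varphi(\ell_B,m)=\varphi(m\circ B)\quad\text{for all }B\text{ of rank }n.$$
*The map $\varphi\mapsto\hat\varphi$ is a ring homomorphism. If $0\ne\varphi\in R_d$, then:*

(i) *$\hat\varphi$ is homogeneous of degree $w$ in $\ell$ and of degree $d$ in $m$;*

(ii) *$\hat\varphi(\ell,m+q\ell)=\hat\varphi(\ell,m)$ for every quadratic form $q$;*

(iii) *$\hat\varphi(\ell\circ M,m\circ M)=(\det M)^w\hat\varphi(\ell,m)$ for $M\in\mathrm{GL}_g$.*

*Proof.* Every $\ell\ne0$ equals $\ell_B$ for some $B$, unique up to right multiplication by $\mathrm{SL}_n$. So the formula defines a function $\hat\varphi$ on the set $\ell\neq0$, compatibly with sums and products. On this set (i) follows from (3.1.1), (ii) from $\ell_B\circ B=0$, and (iii) from $\ell_B\circ M=(\det M)\,\ell_{M^{-1}B}$ together with (i).

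It remains to see that $\hat\varphi$ is a polynomial, and we may take $\varphi$ homogeneous. Write $\ell=\sum a_jz_j$. Where $a_i\ne0$, let $B$ have the columns $e_j-(a_j/a_i)e_i$, $j\ne i$. Then $\ell=\pm a_i\ell_B$, so
$$\hat\varphi(\ell,m)=(\pm a_i)^w\varphi(m\circ B)$$
is a polynomial divided by a power of $a_i$. These expressions, for the various $i$, represent one rational function. Its reduced denominator divides both a power of $a_1$ and a power of $a_2$, so it is constant. Q.E.D.

We will use two consequences of (i):

**(3.2.2)** *Let $\varphi$ be homogeneous of positive degree. If $\ell=0$, then $\hat\varphi(\ell,m)=0$. If $\ell\ne0$ and the columns of $B$ are any basis of $\ker\ell$, then $\hat\varphi(\ell,m)$ is a nonzero constant times $\varphi(m\circ B)$.*

## 4. The modular forms

### 4.1 The main theorem

For odd $\xi$ and $\varphi\in R$, define
$$h_\xi(\varphi)(\Omega)=\hat\varphi(\ell,m),$$
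where $\ell$ and $m$ are again the Taylor terms of $\vartheta[\xi](z,\Omega)$. Where $\ell\ne0$, this is the value computed in [MSV, 4.1.4], so we obtain the same modular forms.

**4.1.1 Theorem** (McCrory–Shifrin–Varley). *For every $g\ge4$ and every odd $\xi$, the map $h_\xi$ is a ring homomorphism $R\to\mathcal S$, and:*

(0) *$h_\xi(R_d)\subset\mathcal S_k$, where $k=\dfrac{(g+8)\,d}{2(g-1)}$;*

(1) *$h_\xi(\delta)\ne0$;*

(2) *every element of $h_\xi(I)$ vanishes on all period matrices of Riemann surfaces of genus $g$.*

*Proof.* By (3.2.1), $h_\xi$ is a ring homomorphism from $R$ to the holomorphic functions on $\mathcal H_g$. For $0\ne\varphi\in R_d$ and $\gamma\in\mathrm{Sp}(2g,\mathbb Z)$, formula (1.2.1) and properties (i)–(iii) give
$$h_{\gamma\xi}(\varphi)(\gamma\Omega)=\rho^{\,w+d}(\det M)^w\,h_\xi(\varphi)(\Omega).\tag{4.1.2}$$
For $\gamma\in\Gamma(4,8)$ the factor is $\rho^{\,d+3w}$, and $d+3w=(g+8)d/(g-1)$. This proves (0).

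Let $\Omega$ be the period matrix of a Riemann surface, and let $\varphi\in I$ be homogeneous. If $\ell=0$, then $h_\xi(\varphi)(\Omega)=0$ by (3.2.2). Otherwise take $B$ as in (2.2.1). Invariants are constant on orbit closures, so $\varphi(m\circ B)$ is the value of $\varphi$ on a diagonal cubic, which is zero. By (3.2.2) again, $h_\xi(\varphi)(\Omega)=0$. This proves (2).

For the curve and the characteristic $\eta$ of (2.1.1), the diagonal cubic involves all $n$ variables, so $\delta$ does not vanish on it. Hence $h_\eta(\delta)\neq0$. Every odd $\xi$ has the form $\gamma\eta$, so (1) follows from (4.1.2). Q.E.D.

### 4.2 Genus four

For ternary cubics, $I$ is generated by Aronhold's invariant $S$ of degree $4$, normalized by
$$S(x_1^3+x_2^3+x_3^3+6\alpha\,x_1x_2x_3)=\alpha-\alpha^4$$
(cf. [El, §§291–295]). Dividing by $\alpha^4$ and letting $\alpha\to\infty$ gives $S(6x_1x_2x_3)=-1$. Thus $S$ is nonzero on any product of three independent linear forms. By (4.1.1), $h_\xi(S)$ has weight $8$ and vanishes on Jacobians.

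**4.2.1 Lemma.** *The form $h_\xi(S)$ is not identically zero.*

*Proof.* By (4.1.2) we may take $\xi=(e_1,e_1)$. Let $P$ be the matrix with columns $2e_1,\ e_2-e_1,\ e_3-e_1,\ e_4-e_1$, a basis of the lattice $D_4$, and put $\Omega_t=it\,{}^tPP$ for $t>0$. As $\nu$ runs over $\mathbb Z^4$, the vector $u=P(\nu+\frac12e_1)$ runs over the integer vectors with odd coordinate sum, and that sum is $2\nu_1+1$. Therefore
$$\vartheta[\xi]({}^tPy,\Omega_t)=\sum_u i^{\,u_1+u_2+u_3+u_4}\exp\big(-\pi t\,{}^tu\,u+2\pi i\,{}^tu\,y\big).$$
The shortest $u$ are the $\pm e_j$. So, locally uniformly in $y$,
$$\lim_{t\to\infty}e^{\pi t}\,\vartheta[\xi]({}^tPy,\Omega_t)=-2\sum_{j=1}^4\sin2\pi y_j.$$
The linear and cubic terms of the limit are nonzero multiples of $\sum y_j$ and $\sum y_j^3$. By (3.2.1), $e^{8\pi t}h_\xi(S)(\Omega_t)$ tends to a nonzero constant times $\hat S(\sum y_j,\sum y_j^3)$. On the hyperplane $\sum y_j=0$ we have
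$$\sum y_j^3=-3(y_1+y_2)(y_1+y_3)(y_2+y_3),$$
so this limit is not zero. Q.E.D.

Let $\mathcal A=\mathcal H_4/\Gamma(4,8)$, let $\lambda$ be its Hodge class, and let $Z\subset\mathcal A$ be the closure of the Jacobian locus. To find the divisor of $h_\xi(S)$ we use three standard facts.

- The variety $\mathcal A$ is smooth and irreducible of dimension $10$. It is Zariski open in its Satake compactification $\mathcal A^*$, a normal projective variety whose boundary has dimension $6$. Modular forms are algebraic sections, and $\mathcal A^*$ has a projective embedding whose hyperplane class is a positive multiple of $\lambda$ on $\mathcal A$ [Fr2, Ch. II].
- The locus $Z$ has pure dimension $9$. Outside a closed subset $Z'$ of dimension $7$, consisting of hyperelliptic Jacobians and products, it is smooth and étale locally isomorphic to the moduli stack of curves. This is the Torelli theorem together with its local form [O-S].
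- The canonical class of $\mathcal A$ is $5\lambda$ [Fr2, Ch. III], and that of the moduli stack of curves is $13\lambda$ [H-M, §2].

By adjunction, the normal bundle of $Z-Z'$ has class $8\lambda$ modulo torsion.

**4.2.2 Proposition.** *If $f\ne0$ is a modular form of genus $4$ and weight $8$ vanishing on $Z$, then its divisor is $Z$, with multiplicity one.*

*Proof.* Write $\operatorname{div}f=\sum\mu_iZ_i+E$. Here the $Z_i$ are the components of $Z$, each $\mu_i\ge1$, and $E\geq0$ has no component in common with $Z$.

Cut $\mathcal A^*$ by eight general hyperplanes. The result $X$ misses the boundary and $Z'$, and by Bertini's theorem it is a smooth connected projective surface. Each component of $\operatorname{div}f$ meets $X$ in a nonempty curve, and no two of these curves share a component. The curves $C_i=Z_i\cap X$ are disjoint, because $Z$ is smooth along $X$. Hence
$$8\,\lambda\cdot C_i=(\operatorname{div}f)\cdot C_i=8\mu_i\,\lambda\cdot C_i+E\cdot C_i.$$
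Since $\lambda\cdot C_i>0$ and $E\cdot C_i\ge0$, we get $\mu_i=1$ and $E\cap C_i=\emptyset$. But $\operatorname{div}f$ is ample on $X$, so its support there is connected [H, III.7.9]. Thus $E\cap X=\emptyset$, and $E=0$. Q.E.D.

**4.2.3 Corollary.** *For $g=4$, the divisor of $h_\xi(S)$ is the closure of the Jacobian locus, with multiplicity one. Moreover $h_\xi(S)$ is a nonzero multiple of Schottky's form $J$, and so has level one.*

*Proof.* The first statement follows from (4.2.1) and (4.2.2). Schottky's form is a nonzero level one form of weight $8$ vanishing on Jacobians (cf. [I3]), so (4.2.2) applies to it as well. The quotient $h_\xi(S)/J$ is then a nowhere vanishing holomorphic function on $\mathcal A$. It extends to $\mathcal A^*$, which is normal with boundary of codimension $4$, so it is constant. Q.E.D.

**4.2.4 Remark.** The divisor of $J$ was determined by Igusa [I3] and Freitag [Fr1]. We have not used their theorem. If it is granted, (4.2.2) can be skipped, since $h_\xi(S)/J$ is then holomorphic of weight zero at once.

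## 5. Discussion

In this section $\varphi$ is any homogeneous invariant of positive degree. It vanishes on every cubic that omits a variable, as one sees by rescaling that variable in (3.1.1).

**5.1 Remark.** Proposition (2.2.1) and (3.2.2) describe the forms at every Jacobian. If $|L_\xi|$ is a single reduced divisor, then $h_\xi(\delta)(\Omega)\ne0$. In all other cases either $\ell=0$ or the diagonal cubic omits a variable, so every $h_\xi(\varphi)$ vanishes at $\Omega$.

**5.2 Remark.** The vanishing on products and at the cusps follows as in [MSV, §4.3]. For block diagonal $\Omega$, the theta function is an even function of one group of variables times an odd function of the other. Then either $\ell=0$, or $m|_{\ker\ell}$ omits the first group. So $h_\xi(\varphi)(\Omega)=0$ for every odd $\xi$. By (4.1.2), all $\mathrm{Sp}(2g,\mathbb Z)$-translates of $h_\xi(\varphi)$ vanish on block diagonal matrices. The Siegel operator is a limit along such matrices, so $h_\xi(\varphi)$ is a cusp form.

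**5.3 Remark.** By (3.2.2), every $h_\xi(\varphi)$ vanishes wherever $\ell=0$. The theta divisor of the intermediate Jacobian of a smooth cubic threefold has a unique singular point, of multiplicity three [Be]. So $\ell=0$ for the corresponding odd characteristic, and these intermediate Jacobians lie in the zero locus of $h_\xi(I)$. This confirms the inclusion anticipated in [MSV, 5.2].
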